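\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\title[Split injectivity and finite asymptotic dimension]
{A short proof of split injectivity for groups with finite asymptotic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Ebar}{\underline{E}\Gamma}
\newcommand{\Fin}{{\mathcal{F}in}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Or}{\mathrm{Or}}
\newcommand{\IK}{\mathbb{K}}
\newcommand{\IL}{\mathbb{L}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfT}{\mathbf{T}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\Ad}{Ad}

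\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Bartels and Rosenthal that the
$K$- and $L$-theoretic assembly maps for the family of finite subgroups
split for groups $\Gamma$ of finite asymptotic dimension with a cocompact
model for $\Ebar$. It uses neither homotopy fixed points nor the
compatibility of $K$-theory with infinite products. The same proof works
for finite dimensional models when the finite subgroups have bounded order,
and it extends to all discrete subgroups of virtually connected Lie groups.
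In $L$-theory, no assumption on negative $K$-groups is needed.
\end{abstract}

\maketitle

\section*{Introduction}

The algebraic $K$-theory of a group ring $R[\Gamma]$ receives an assembly map
\begin{equation}\label{eq:assembly}
H_*^\Gamma(\Ebar;\bfK_R)\to K_*(R[\Gamma]),
\end{equation}
whose source is built from the $K$-theory of the finite subgroups of $\Gamma$.
The injectivity of this map, and of its analogue in $L$-theory, is an integral
form of the Novikov conjecture. For groups with finite asymptotic dimension
and a finite classifying space, Yu \cite{Yu98} proved injectivity of the
Baum--Connes map, and Bartels \cite{Bar03} and Carlsson--Goldfarb \cite{CG04a}
proved it for \eqref{eq:assembly}. Bartels and Rosenthal \cite{BRo07} allowed
$\Gamma$ to have torsion. Their main theorem, as corrected in its erratum, says
that \eqref{eq:assembly} is split injective if $\Gamma$ has finite asymptotic
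dimension and a cocompact model for $\Ebar$. Kasprowski \cite{Kas15a,Kas16}
extended this to certain finite dimensional models, and Bunke, Engel,
Kasprowski and Winges \cite{BEKW20} gave an axiomatic treatment.

We give a short proof of the theorem of Bartels and Rosenthal. It yields the
following more general statement, which is due to Kasprowski \cite{Kas15a}.

\begin{theorema}
Let $\Gamma$ be a countable group of finite asymptotic dimension and let $R$
be a ring. Suppose that there is a finite dimensional $\Gamma$-$CW$-model for
$\Ebar$ and that the orders of the finite subgroups of $\Gamma$ are bounded.
Then the assembly map \eqref{eq:assembly} is a split injection.
\end{theorema}

In \cite{BRo07} the hypotheses are phrased in terms of a proper invariant
metric on $\Ebar$. They imply that $\Gamma$ is countable and has finite
asymptotic dimension, because an orbit map is a coarse embedding. A cocompact
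model is finite dimensional. It also bounds the orders of the finite
subgroups, since each of them is conjugate into one of finitely many cell
stabilizers. Thus Theorem~A contains the main theorem of \cite{BRo07}.

The proof has two steps. Let $X$ be the disjoint union of the orbits
$\Gamma/F$ with $F$ finite. For an additive category $\cala$ with a
$\Gamma$-action, let $\cala^X$ be the category of functions $X\to\cala$.
First, explicit Eilenberg swindles show that the assembly map with
coefficients in $\cala^X$ is always an \emph{isomorphism}
(Section~\ref{sec:vanishing}). Second, the inclusion $\cala\to\cala^X$ of the
constant functions splits equivariantly for each finite subgroup, by
evaluation at a fixed point. Using this once for each skeleton of $\Ebar$
shows that the assembly map for $\cala$ splits (Section~\ref{sec:descent}).

The earlier proofs cited above for \eqref{eq:assembly} rest on a descent to
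homotopy fixed points, or a variant of it, and hence on Carlsson's theorem
that $K$-theory commutes with infinite products \cite{Car95}. The proof in
\cite{BRo07} also needs uniform contractibility, maps to nerves, a squeezing
theorem, and an induction over the singular strata of each finite subgroup.
None of this is used here. For Theorem~A we quote only the controlled
description of the assembly map and three formal properties of $K$-theory.
These are stated in Section~\ref{sec:controlled} and hold for every group.

The bound in Theorem~A is only needed in each finitely generated subgroup
separately. This is shown in Section~\ref{sec:lie} with the help of a result
from \cite{Kas17}, and it gives the second case of the following corollary.

\begin{corollary*}
The assembly map \eqref{eq:assembly} is split injective for every ring $R$ if
\begin{enumerate}
\item $\Gamma$ has finite asymptotic dimension and a cocompact model for
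$\Ebar$, or
\item $\Gamma$ is a discrete subgroup of a virtually connected Lie group.
\end{enumerate}
\end{corollary*}

The second case was stated in \cite{BRo07} and restricted in the erratum to
groups with a cocompact model. For finitely generated $\Gamma$ it was proved
in \cite{Kas15b}.

The $L$-theory results of \cite{BRo07,Kas15a} assume that $K_{-i}(R[F])=0$ for
finite $F$ and large $i$, in order to commute $L$-theory with products. Our
argument does not require this assumption.

\begin{theoremb}
Let $\Gamma$ be as in Theorem~A or in the corollary, and let $R$ be any ring
with involution. Then the assembly map
\[
H_*^\Gamma(\Ebar;\bfL_R)\to L_*^{\langle-\infty\rangle}(R[\Gamma])
\]
is a split injection.
\end{theoremb}

One case is not settled here. Before the erratum, Theorems~A and~B of
\cite{BRo07} were asserted for finite dimensional models with no condition on
the orders of finite subgroups. We recover these withdrawn statements unless
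some finitely generated subgroup contains finite subgroups of unbounded order.
In that case we obtain them only if the quotients $F\backslash\Gamma$, $F$
finite, have finite asymptotic dimension uniformly. Whether this always holds
is a question of Kasprowski \cite[Question~1.3]{Kas17}, which we do not answer.

Several ideas are borrowed. Enlarging the coefficients until assembly becomes
bijective is Higson's strategy for the Baum--Connes map \cite{Hig00}. He uses
functions on a space of probability measures and the homotopy invariance of
topological $K$-theory. We replace these by an iterated homotopy fiber and a
nilpotence argument of a kind familiar in stable homotopy theory
\cite{Chr98,MNN17}. The set $X$ occurs in \cite{BEKW20}, and vanishing results
close to Proposition~\ref{prop:vanish} underlie \cite{Kas15a,BEKW20}. The
colorings in Section~\ref{sec:asdim} are of the type used for dynamic
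asymptotic dimension \cite{GWY17}. Comparing a sum with a product of
controlled categories is a device from \cite{Bar03,BLR08}. The contribution of
this paper is the descent principle of Section~\ref{sec:descent}, together
with the direct proof of Proposition~\ref{prop:vanish}.

All results are proved with coefficients in an additive category with
$\Gamma$-action; see Theorems~\ref{thm:main} and~\ref{thm:L}.

\section{Asymptotic dimension}\label{sec:asdim}

Throughout, $\Gamma$ is a countable group with a left invariant metric $d$
whose balls are finite. Write $B(r)$ for the closed ball of radius $r$ around
the unit $e$. An \emph{$(N,r,D)$-cover} of a metric space is a cover by sets of
diameter at most $D$ such that every point lies in at most $N$ members and
every closed $r$-ball is contained in some member. The asymptotic dimension is
less than $N$ if for every $r$ there is an $(N,r,D)$-cover for some $D$.

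\begin{definition}\label{def:fin}
The group $\Gamma$ has \emph{finite $\Fin$-asymptotic dimension} if there is an
$N$ with the following property. For every $r$ there is a $D$ such that, for
every finite subgroup $F$, there is an $(N,r,D)$-cover of $\Gamma$ whose
members are permuted by left translation with $F$. We call such a cover
\emph{$F$-invariant}.
\end{definition}

\begin{lemma}\label{lem:bounded}
If $\Gamma$ has finite asymptotic dimension and its finite subgroups have order
at most $b$, then $\Gamma$ has finite $\Fin$-asymptotic dimension.
\end{lemma}

\begin{proof}
The $F$-translates of the members of an $(N,r,D)$-cover form an $F$-invariant
$(bN,r,D)$-cover.
\end{proof}

\begin{notation}\label{not:X}
Let $X=\coprod_F\Gamma/F$, where $F$ runs over the finite subgroups of
$\Gamma$. Let $P=\Gamma\times X$ with the diagonal action, which is free. Put
$d((g,x),(g',x'))=d(g,g')$ if $x=x'$, and let this distance be $\infty$
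otherwise. Let $E$ be the set of finitely supported probability measures on
$\Gamma$, with the action by left translation.
\end{notation}

The next lemma is all the geometry that we need. It colors $P$ with $N$ colors
and assigns a center to each point.

\begin{lemma}\label{lem:color}
Suppose that $\Gamma$ has finite $\Fin$-asymptotic dimension, with constant
$N$. Then for every $n\geq1$ there are a $\Gamma$-invariant map
$\kappa_n\colon P\to\{1,\dots,N\}$ and a $\Gamma$-equivariant map
$c_n\colon P\to E$ such that
\begin{enumerate}
\item[(i)] $c_n(p)=c_n(p')$ whenever $\kappa_n(p)=\kappa_n(p')$ and
$d(p,p')\leq n$;
\item[(ii)] $c_n$ takes only finitely many values on $\{e\}\times X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $F$ choose an $F$-invariant $(N,Nn,D)$-cover $\calu_F$, with $D$
independent of $F$. For $x=\gamma F\in X$ put $\calu_x=\gamma\calu_F$. This is
well defined and equivariant in $x$. For $p=(g,x)$ and $0\leq j\leq N$ let
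\[
\calu^j(p)=\{U\in\calu_x\mid gB(jn)\subset U\}.
\]
These collections decrease with $j$. The first has at most $N$ members and the
last is not empty. Hence $\calu^{j-1}(p)=\calu^j(p)$ for some
$j\in\{1,\dots,N\}$. Let $\kappa_n(p)$ be the least such $j$, and let $c_n(p)$
be the uniform measure on the union of the members of $\calu^j(p)$. This union
lies in $gB(D)$, which gives (ii). If $p$ and $p'$ both have color $j$ and
$d(p,p')\leq n$, then $\calu^j(p)\subset\calu^{j-1}(p')=\calu^j(p')$. By
symmetry the two collections agree, which gives (i).
\end{proof}

\section{Discrete subgroups of Lie groups}\label{sec:lie}

This section supplies further groups that satisfy Definition~\ref{def:fin}.
It is not used in the proof of Theorem~A. For a finite subgroup $F$, give
$F\backslash\Gamma$ the metric $d(Fg,Fg')=\min_{f\in F}d(g,fg')$.

The first lemma shows that $\Gamma$ has finite $\Fin$-asymptotic dimension
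whenever these quotients have finite asymptotic dimension uniformly; compare
\cite[Proposition~A.7]{Kas16}.

\begin{lemma}\label{lem:lift}
For all $r$ and $D$ there is a $D'$ such that, if $F$ is finite and
$F\backslash\Gamma$ has an $(N,r,D)$-cover, then $\Gamma$ has an $F$-invariant
$(N,r,D')$-cover.
\end{lemma}

\begin{proof}
Split the preimage of each member into the classes of points that can be
joined in it by a chain with steps of length at most $r$. These classes form
an $F$-invariant cover, and only the bound on their diameters needs proof. Let
$g=g_0,\dots,g_l$ be such a chain. Write $g_i=gh_ib_i$ with $h_i\in g^{-1}Fg$,
$b_i\in B(D)$ and $h_0=e$. Then $h_i^{-1}h_{i+1}\in B(2D+r)$. Thus $h_l$ lies
in a finite subgroup generated by a subset of $B(2D+r)$. There are only
finitely many such subgroups, so $d(g,g_l)$ is bounded in terms of $r$ and $D$.
\end{proof}

We use the following result of Kasprowski \cite[Corollary~1.2]{Kas17}. If
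finite groups $F_i$ of bounded order act isometrically on a proper metric
space $Z$ of asymptotic dimension less than $N$, then for every $r$ there is a
$D$ such that every $F_i\backslash Z$ has an $(N,r,D)$-cover. The reduction to
finitely generated subgroups below follows the treatment of virtually abelian
groups in \cite[Section~2]{BEKW20}.

\begin{proposition}\label{prop:local}
Suppose that $\Gamma$ has finite asymptotic dimension and that in each finitely
generated subgroup the orders of the finite subgroups are bounded. Then
$\Gamma$ has finite $\Fin$-asymptotic dimension.
\end{proposition}

\begin{proof}
Let $N$ exceed the asymptotic dimension of $\Gamma$. Given $r$, let $H$ be the
subgroup generated by $B(r)$, with the restricted metric. Apply Kasprowski's
result and Lemma~\ref{lem:lift} to $H$. This gives a $D'$ and an $F'$-invariant
$(N,r,D')$-cover $\calu_{F'}$ of $H$ for each finite $F'\leq H$. Let
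$F\leq\Gamma$ be finite, and let $g$ run over representatives of
$F\backslash\Gamma/H$. Consider the sets $fgU$ with $f\in F$ and
$U\in\calu_{g^{-1}Fg\cap H}$. Those that meet $gH$ are exactly the sets $gU$,
and every $r$-ball lies in a single left coset of $H$. Hence these sets form an
$F$-invariant $(N,r,D')$-cover of $\Gamma$.
\end{proof}

\begin{proposition}\label{prop:lie}
A discrete subgroup $\Gamma$ of a virtually connected Lie group $G$ has finite
$\Fin$-asymptotic dimension and a finite dimensional model for $\Ebar$.
\end{proposition}

\begin{proof}
Let $K\leq G$ be maximal compact. Then $G/K$ is a finite dimensional model for
$\Ebar$ \cite[Theorem~4.4]{Lue05}. With an invariant Riemannian metric it has
finite asymptotic dimension \cite[Section~3]{CG04b},
\cite[Proposition~3.3]{Ji04}, and therefore so does $\Gamma$.

By Proposition~\ref{prop:local}, it remains to bound the orders of the finite
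subgroups of a finitely generated $H\leq\Gamma$. After passing to a subgroup of
finite index, $H$ lies in the identity component $G_0$. The finitely generated
linear group $\Ad(H)$ is virtually torsion-free by Selberg's lemma. The kernel
$Z$ of $H\to\Ad(H)$ is discrete and central in $G_0$. It is therefore a
quotient of the finitely generated abelian group $\pi_1(G_0/Z)$, so its torsion
subgroup is finite. These two facts give the bound.
\end{proof}

\section{Controlled algebra}\label{sec:controlled}

A \emph{$\Gamma$-category} is a small additive category $\cala$ with a strict
left action of $\Gamma$ by additive functors. Bartels and Reich
\cite[Sections~2 and~3]{BRe07} associate to it the $\Or(\Gamma)$-spectrum
\[
\bfK_\cala(\Gamma/H)=\IK^{-\infty}(\cala\ast_\Gamma\Gamma/H),
\]
which is functorial for equivariant additive functors. The category
$\cala[H]=\cala\ast_HH/H$ depends only on the action of $H$, and there is an
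equivalence $\cala[H]\to\cala\ast_\Gamma\Gamma/H$ that is natural in $\cala$
\cite[Proposition~2.8(iii)]{BRe07}.

For an $\Or(\Gamma)$-spectrum $\bfE$ and a $\Gamma$-$CW$-complex $Y$, write
$\bfE(Y)=Y_+\wedge_{\Or(\Gamma)}\bfE$. This construction preserves objectwise
weak equivalences and fibration sequences in $\bfE$. The \emph{assembly map} of
$\bfE$ is $\bfE(\Ebar)\to\bfE(\pt)$. If $\cala$ is the category of finitely
generated free $R$-modules with the trivial action, then the assembly map of
$\bfK_\cala$ induces \eqref{eq:assembly}.

We use three standard properties of non-connective $K$-theory; see
\cite[Theorem~5.1]{BL12}, and \cite[Definition~1.27]{CP95} for Karoubi
filtrations.
\begin{enumerate}
\item[(K1)] A Karoubi filtration $\calc'\subset\calc$ induces a long exact
sequence for the $K$-groups of $\calc'$, $\calc$ and $\calc/\calc'$. Here
$\calc/\calc'$ is obtained by dividing out the morphisms that factor through
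$\calc'$.
\item[(K2)] $K_*(\calc)=0$ if $\calc$ is \emph{flasque}, that is, if it has an
additive endofunctor $S$ with $\id\oplus S\cong S$.
\item[(K3)] $K_*$ commutes with directed colimits. In particular,
$K_*(\bigoplus_n\calc_n)=\bigoplus_nK_*(\calc_n)$.
\end{enumerate}

Next we recall the obstruction category, in coordinates that suit our swindle.
Let $V$ be the $\Gamma$-set of finitely supported functions
$\mu\colon\Gamma\to[0,\infty)$ with $\|\mu\|\geq1$, where $\|\cdot\|$ is the
$l^1$-norm. Let $\calb$ be a $\Gamma$-category. An object of $\calo(\calb)$ is
a family $M=(M_z)_{z\in\Gamma\times V}$ of objects of $\calb$ with
$M_{\gamma z}=\gamma M_z$, such that the set
$s(M)=\{\mu\mid M_{(e,\mu)}\neq0\}$ satisfies:
\begin{enumerate}
\item[(O1)] The members of $s(M)$ are supported in a common finite subset of
$\Gamma$.
\item[(O2)] For every $t$, only finitely many members of $s(M)$ have norm at
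most $t$.
\end{enumerate}
A morphism $\varphi\colon M\to M'$ is a matrix
$(\varphi_{z,z'}\colon M_{z'}\to M'_z)$ with
$\varphi_{\gamma z,\gamma z'}=\gamma\varphi_{z,z'}$, for which there are
constants $r$, $\alpha$ and $C_\varepsilon$ ($\varepsilon>0$) such that
$\varphi_{(g,\mu),(g',\mu')}\neq0$ implies:
\begin{enumerate}
\item[(M1)] $d(g,g')\leq r$.
\item[(M2)] $\big|\|\mu\|-\|\mu'\|\big|\leq\alpha$, and
$\|\mu-\mu'\|\leq\varepsilon\|\mu\|+C_\varepsilon$ for every $\varepsilon>0$.
\end{enumerate}
We then say that $\varphi$ has \emph{propagation} at most $r$. These matrices
have finite rows and columns, and they are composed by matrix multiplication.
Since $\Gamma$ acts freely on $\Gamma\times V$, all choices of zero objects and
finite direct sums below can be made equivariantly.

The controlled description of the assembly map is a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to K_{q+1}(\calo(\calb))\to H_q^\Gamma(\Ebar;\bfK_\calb)\to
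K_q(\calb[\Gamma])\to K_q(\calo(\calb))\to\cdots,
\end{equation}
whose middle map is the assembly map. See \cite[Section~3.3, proof of
Proposition~3.8]{BLR08}, and for groups that need not be finitely generated
\cite[Section~7]{BRe07} and \cite[Section~4 and proof of Theorem~5.2]{BL12}.

\begin{remark}
Here is the translation to the notation of these references. The set $E$ is
the full simplex on $\Gamma$. Its barycentric subdivision is a model for
$\Ebar$, since stabilizers are finite and the fixed sets of finite subgroups
are non-empty and convex. Identify $V$ with $E\times[1,\infty)$ by
$\mu\mapsto(y,t)=(\mu/\|\mu\|,\|\mu\|)$. Then $\calo(\calb)$ is the category
$\calo^\Gamma(E;\calb)$ of \cite{BLR08}. Indeed, (O1) is $\Gamma$-compact
support, (O2) is local finiteness, and (M2) says that $|t-t'|$ is bounded and
that $\|y-y'\|\to0$ as $t\to\infty$.

The last condition is equivalent to equivariant continuous control. It implies
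it because the supports lie over a cocompact subcomplex of $E$, which is
locally finite and so carries the $l^1$-topology. Conversely, suppose that
$\|y_i-y_i'\|\geq\varepsilon$ along non-zero entries with $t_i\to\infty$.
Translate so that $g_i=e$. By (O1) and (M1), all $y_i$ and $y'_i$ then lie in
one finite simplex, and continuous control fails at a limit point of the $y_i$.
\end{remark}

\section{A vanishing result}\label{sec:vanishing}

For a $\Gamma$-category $\cala$ and a $\Gamma$-set $X$, let
$\cala^X=\prod_X\cala$ with the action $(\gamma A)(x)=\gamma(A(\gamma^{-1}x))$.
In this section $X$ and $P$ are as in Notation~\ref{not:X}.

\begin{proposition}\label{prop:vanish}
If $\Gamma$ has finite $\Fin$-asymptotic dimension, then
$K_*(\calo(\cala^X))=0$ for every $\Gamma$-category $\cala$.
\end{proposition}

We prepare the proof. Write $\calo=\calo(\cala^X)$. An object of $\calo$ is an
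invariant family of objects of $\cala$ indexed by $P\times V$, and $s(M)$
consists of the $\mu$ such that $M_{((e,x),\mu)}\neq0$ for some $x$. A morphism
has propagation at most $r$ if and only if each non-zero entry
$\varphi_{(p,\mu),(p',\mu')}$ satisfies $d(p,p')\leq r$. Every invariant subset
$W\subset P$ gives a decomposition $M=M|_W\oplus M|_{P-W}$. We say that $M$
\emph{lies over} $W$ if the second summand is zero.

Let $\calp$ be the category whose objects are sequences $(M_n)_{n\geq1}$ of
objects of $\calo$ and whose morphisms are sequences $(\varphi_n)$ with a common
bound on their propagation. All other constants may depend on $n$.

Fix $N$, $\kappa_n$ and $c_n$ as in Lemma~\ref{lem:color}. For $0\leq j\leq N$
and $r\geq0$ put
\[
W_n(j,r)=
\begin{cases}
P & \text{if } n\leq r,\\
\{p\mid d(p,p')\leq r\text{ for some $p'$ with }\kappa_n(p')\leq j\}
  & \text{if } n>r.
\end{cases}
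\]
Let $\calp_j\subset\calp$ be the full subcategory of those $(M_n)$ for which
there is an $r$ such that each $M_n$ lies over $W_n(j,r)$. Then
\[
\bigoplus_n\calo=\calp_0\subset\calp_1\subset\dots\subset\calp_N=\calp.
\]
The $r'$-neighborhood of $W_n(j,r)$ is contained in $W_n(j,r+r')$. Hence
splitting off the summands over $W_n(j-1,r)$, for increasing $r$, makes
$\calp_{j-1}\subset\calp_j$ a Karoubi filtration. A morphism $(\varphi_n)$ is
zero in the quotient if and only if there is an $r$ such that each $\varphi_n$
vanishes on the summand over $P-W_n(j-1,r)$. In particular, finitely many terms
of a morphism can be changed at will.

\begin{lemma}\label{lem:swindle}
For $1\leq j\leq N$, the category $\calp_j/\calp_{j-1}$ is equivalent to a
flasque category.
\end{lemma}

\begin{proof}
Let $U_n=\kappa_n^{-1}(j)$, and let $\calq\subset\calp_j/\calp_{j-1}$ be the
full subcategory of those $(M_n)$ for which each $M_n$ lies over $U_n$.

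Every object $(M_n)$ of the quotient is isomorphic to one in $\calq$. To see
this, let $M_n$ lie over $W_n(j,r)$ and discard the summand over $W_n(j-1,r)$.
What remains lies over the $r$-neighborhood of $U_n$. As the action on $P$ is
free, there is an equivariant map $\rho_n$ from this neighborhood to $U_n$ that
moves points by at most $r$. Its fibers are finite, so we can push $M_n$
forward along $\rho_n\times\id_V$. The result satisfies (O1) and (O2), because
its set $s$ is contained in $B(r)\cdot s(M_n)$. The identity maps of the
summands form an isomorphism from $M_n$ to the new object, of propagation at
most $r$.

It remains to show that $\calq$ is flasque. For $k\geq0$ consider the
equivariant injection
\[
\sigma_{n,k}\colon P\times V\to P\times V,\qquad
(p,\mu)\mapsto(p,\mu+k\,c_n(p)),
\]
and define
\[
(SM)_n=\bigoplus_{k\geq0}(\sigma_{n,k})_*M_n.
\]
Since $\sigma_{n,k}$ raises the norm by $k$, this sum is finite at each point of
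$P\times V$. The members of $s((SM)_n)$ have the form $\mu+kc$, where
$\mu\in s(M_n)$ and $c$ is in the finite set $c_n(\{e\}\times X)$. Hence (O1)
and (O2) hold.

Let $(\varphi_n)$ represent a morphism in $\calq$ and have propagation at most
$r$. Put $(S\varphi)_n=\bigoplus_k(\sigma_{n,k})_*\varphi_n$ for $n\geq r$, and
$(S\varphi)_n=0$ for $n<r$. If $n\geq r$, a non-zero entry of $\varphi_n$ joins
points $(p,\mu)$ and $(p',\mu')$ with $p,p'\in U_n$ and $d(p,p')\leq n$. By
Lemma~\ref{lem:color}, $c_n(p)=c_n(p')$. So $\sigma_{n,k}$ adds the same
non-negative function to $\mu$ and to $\mu'$. This changes neither $\mu-\mu'$
nor $\|\mu\|-\|\mu'\|$, and it does not decrease $\|\mu\|$. Therefore
$(S\varphi)_n$ satisfies (M1) and (M2) with the same constants as $\varphi_n$.
Since $\sigma_{n,k}$ preserves the $P$-coordinate, $S$ sends morphisms that are
zero in the quotient to such morphisms. It is thus an additive endofunctor of
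$\calq$.

Finally, map $M$ identically to the $0$-th summand of $SM$, and the $k$-th
summand of $SM$ identically to the $(k+1)$-st. The non-zero entries of this
matrix join points $(p,\mu)$ and $(p,\mu')$ with $\|\mu-\mu'\|\leq1$. It and
its inverse therefore satisfy (M1) with $r=0$, as well as (M2). This is a
natural isomorphism $\id\oplus S\cong S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:vanish}]
By Lemma~\ref{lem:swindle} and (K1)--(K3), the inclusion $\calp_0\subset\calp$
induces an isomorphism $\bigoplus_nK_q(\calo)\to K_q(\calp)$. Let
$a\in K_q(\calo)$. Its image under the diagonal functor $\calo\to\calp$ comes
from an element $(a_n)$ of the direct sum. Applying the $n$-th projection
$\calp\to\calo$ gives $a=a_n$ for every $n$. Since $a_n=0$ for large $n$, we get
$a=0$.
\end{proof}

\section{The descent principle}\label{sec:descent}

This section is formal and uses no controlled algebra. Null maps and left
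inverses are understood in the stable homotopy category.

\begin{theorem}[Descent principle]\label{thm:descent}
Suppose that $\Ebar$ has a model $Y$ of finite dimension $m$. Let $X$ be a
$\Gamma$-set in which every finite subgroup has a fixed point. Suppose that the
assembly map of $\bfK_{\calb^X}$ is a weak equivalence for every
$\Gamma$-category $\calb$. Then the assembly map of $\bfK_\cala$ has a left
inverse for every $\Gamma$-category $\cala$.
\end{theorem}

The inclusion $\Delta\colon\cala\to\cala^X$ of the constant functions is
equivariant and natural in $\cala$. We can therefore define
$\Or(\Gamma)$-spectra, functorially in $\cala$, by
\[
\bfK^0_\cala=\bfK_\cala,\qquad
\bfK^{k+1}_\cala=\hofib\big(\bfK^k_\cala\xrightarrow{\ \Delta\ }
\bfK^k_{\cala^X}\big).
\]
Let $\pi\colon\bfK^{k+1}_\cala\to\bfK^k_\cala$ be the canonical map. The
following two lemmas assume the hypotheses of Theorem~\ref{thm:descent}.

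\begin{lemma}\label{lem:orbit}
If $F$ is finite, then
$\pi\colon\bfK^{k+1}_\cala(\Gamma/F)\to\bfK^k_\cala(\Gamma/F)$ is null.
\end{lemma}

\begin{proof}
Regard $X$ as an $F$-set, and define functors on $F$-categories by
$\Phi^0(\cala)=\IK^{-\infty}(\cala[F])$ and
$\Phi^{k+1}(\cala)=\hofib(\Phi^k(\cala)\to\Phi^k(\cala^X))$. For
$\Gamma$-categories, the natural equivalence
$\cala[F]\to\cala\ast_\Gamma\Gamma/F$ induces natural weak equivalences
$\Phi^k(\cala)\to\bfK^k_\cala(\Gamma/F)$ that are compatible with $\pi$.
Evaluation at an $F$-fixed point of $X$ is an $F$-equivariant left inverse of
$\Delta$. Hence $\Phi^k(\Delta)$ has a left inverse, and the map from its
homotopy fiber is null.
\end{proof}

\begin{lemma}\label{lem:nilpotent}
Let $Y_j$ be the $j$-skeleton of $Y$. Then
$\pi^{j+1}\colon\bfK^{j+1}_\cala(Y_j)\to\bfK^0_\cala(Y_j)$ is null.
\end{lemma}

\begin{proof}
We use induction, starting with the empty skeleton $Y_{-1}$. There are
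cofibration sequences, compatible with $\pi$,
\[
\bfK^k_\cala(Y_{j-1})\to\bfK^k_\cala(Y_j)\to
\bigvee_i\Sigma^j\bfK^k_\cala(\Gamma/F_i),
\]
where the finite groups $F_i$ are the stabilizers of representatives of the
orbits of $j$-cells. By Lemma~\ref{lem:orbit}, $\pi$ is null on each wedge
summand, and hence on the wedge. Therefore
$\pi\colon\bfK^{j+1}_\cala(Y_j)\to\bfK^j_\cala(Y_j)$ factors through
$\bfK^j_\cala(Y_{j-1})$. On this spectrum $\pi^j$ is null by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
Let $\bfT^k_\cala$ be the homotopy fiber of the assembly map
$\bfK^k_\cala(Y)\to\bfK^k_\cala(\pt)$. There are fibration sequences
\[
\bfT^{k+1}_\cala\xrightarrow{\ \pi\ }\bfT^k_\cala\to\bfT^k_{\cala^X}.
\]
By hypothesis, $\bfT^0_{\calb^X}\simeq\ast$ for every $\calb$. Taking
$\cala=\calb^X$ in these sequences shows inductively that
$\bfT^k_{\calb^X}\simeq\ast$ for all $k$ and $\calb$. Consequently
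$\pi\colon\bfT^{k+1}_\cala\to\bfT^k_\cala$ is a weak equivalence for all $k$ and
$\cala$. In the commutative square
\[
\xymatrix{
\bfT^{m+1}_\cala\ar[r]\ar[d]_{\pi^{m+1}}^{\simeq}
  & \bfK^{m+1}_\cala(Y)\ar[d]^{\pi^{m+1}}\\
\bfT^0_\cala\ar[r] & \bfK_\cala(Y)
}
\]
the right hand map is null by Lemma~\ref{lem:nilpotent}. Hence the bottom map
is null, and the fibration sequence
$\bfT^0_\cala\to\bfK_\cala(Y)\to\bfK_\cala(\pt)$ shows that the assembly map has
a left inverse.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a countable group with finite $\Fin$-asymptotic dimension and a
finite dimensional model for $\Ebar$. Then for every $\Gamma$-category $\cala$
the assembly map
\[
H_*^\Gamma(\Ebar;\bfK_\cala)\to K_*(\cala[\Gamma])
\]
is a split injection. The splitting is induced by a map of spectra.
\end{theorem}

\begin{proof}
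Every finite subgroup has a fixed point in $X=\coprod_F\Gamma/F$. By
Proposition~\ref{prop:vanish} and the sequence \eqref{eq:les}, the assembly map
of $\bfK_{\calb^X}$ is a weak equivalence for every $\Gamma$-category $\calb$.
Now apply Theorem~\ref{thm:descent}.
\end{proof}

Take for $\cala$ the category of finitely generated free $R$-modules. Then
Theorem~A, and with it the first case of the corollary, follows from
Theorem~\ref{thm:main} and Lemma~\ref{lem:bounded}. The second case of the
corollary follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:lie}.

\section{$L$-theory}\label{sec:L}

For a $\Gamma$-category $\cala$ with an involution that commutes with the
action, let $\bfL_\cala$ be the $\Or(\Gamma)$-spectrum
$\Gamma/H\mapsto\IL^{-\infty}(\cala\ast_\Gamma\Gamma/H)$ of
\cite[Section~5]{BRe07}.

\begin{theorem}\label{thm:L}
Let $\Gamma$ be as in Theorem~\ref{thm:main}. Then for every $\Gamma$-category
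$\cala$ with involution the assembly map
\[
H_*^\Gamma(\Ebar;\bfL_\cala)\to L_*^{\langle-\infty\rangle}(\cala[\Gamma])
\]
is a split injection.
\end{theorem}

\begin{proof}
Properties (K1)--(K3) and the sequence \eqref{eq:les} hold for
$L^{\langle-\infty\rangle}$-theory of additive categories with involution, with
no condition on their $K$-theory
\cite[Theorem~5.1 and proof of Theorem~5.2]{BL12}. Give $\cala^X$ the pointwise
involution. Give $\calo$ and $\calp$ the involution that dualizes objects
pointwise and takes matrices to their dual transposes. It preserves supports,
and hence the filtration by the $\calp_j$.

The functors in Section~\ref{sec:vanishing} are defined by reindexing, finite
direct sums, diagonals and projections, so they are compatible with the
involutions. The isomorphisms in Lemma~\ref{lem:swindle} only permute summands,
so their duals are their inverses. Thus Proposition~\ref{prop:vanish} holds in
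$L$-theory. The functor $\Delta$ and the evaluation functors commute with the
involutions, so the proof of Theorem~\ref{thm:descent} applies to $\bfL_\cala$.
The conclusion follows as in Section~\ref{sec:proof}.
\end{proof}

Together with Lemma~\ref{lem:bounded} and Proposition~\ref{prop:lie}, this
proves Theorem~B.

\begin{thebibliography}{BEKW20}

\bibitem[Bar03]{Bar03}
A.~Bartels.
\newblock Squeezing and higher algebraic $K$-theory.
\newblock {\em $K$-Theory}, 28(1):19--37, 2003.

\bibitem[BEKW20]{BEKW20}
U.~Bunke, A.~Engel, D.~Kasprowski, and C.~Winges.
\newblock Injectivity results for coarse homology theories.
\newblock {\em Proc. Lond. Math. Soc. (3)}, 121:1619--1684, 2020.
\newblock arXiv:1809.11079.

\bibitem[BL12]{BL12}
A.~Bartels and W.~L\"uck.
\newblock The Borel conjecture for hyperbolic and CAT(0)-groups.
\newblock {\em Ann. of Math. (2)}, 175:631--689, 2012.

\bibitem[BLR08]{BLR08}
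A.~Bartels, W.~L\"uck, and H.~Reich.
\newblock The $K$-theoretic Farrell--Jones conjecture for hyperbolic groups.
\newblock {\em Invent. Math.}, 172:29--70, 2008.

\bibitem[BRe07]{BRe07}
A.~Bartels and H.~Reich.
\newblock Coefficients for the Farrell--Jones conjecture.
\newblock {\em Adv. Math.}, 209:337--362, 2007.

\bibitem[BRo07]{BRo07}
A.~Bartels and D.~Rosenthal.
\newblock On the $K$-theory of groups with finite asymptotic dimension.
\newblock {\em J. Reine Angew. Math.}, 612:35--57, 2007.
\newblock Erratum appended to arXiv:math/0605088.

\bibitem[Car95]{Car95}
G.~Carlsson.
\newblock On the algebraic $K$-theory of infinite product categories.
\newblock {\em $K$-Theory}, 9(4):305--322, 1995.

\bibitem[CG04a]{CG04a}
G.~Carlsson and B.~Goldfarb.
\newblock The integral $K$-theoretic Novikov conjecture for groups with finite
asymptotic dimension.
\newblock {\em Invent. Math.}, 157(2):405--418, 2004.

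\bibitem[CG04b]{CG04b}
G.~Carlsson and B.~Goldfarb.
\newblock On homological coherence of discrete groups.
\newblock {\em J. Algebra}, 276(2):502--514, 2004.

\bibitem[Chr98]{Chr98}
J.~D. Christensen.
\newblock Ideals in triangulated categories: phantoms, ghosts and skeleta.
\newblock {\em Adv. Math.}, 136:284--339, 1998.

\bibitem[CP95]{CP95}
G.~Carlsson and E.~K. Pedersen.
\newblock Controlled algebra and the Novikov conjectures for $K$- and
$L$-theory.
\newblock {\em Topology}, 34(3):731--758, 1995.

\bibitem[GWY17]{GWY17}
E.~Guentner, R.~Willett, and G.~Yu.
\newblock Dynamic asymptotic dimension: relation to dynamics, topology, coarse
geometry, and $C^*$-algebras.
\newblock {\em Math. Ann.}, 367:785--829, 2017.

\bibitem[Hig00]{Hig00}
N.~Higson.
\newblock Bivariant $K$-theory and the Novikov conjecture.
\newblock {\em Geom. Funct. Anal.}, 10(3):563--581, 2000.

\bibitem[Ji04]{Ji04}
L.~Ji.
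\newblock Asymptotic dimension and the integral $K$-theoretic Novikov
conjecture for arithmetic groups.
\newblock {\em J. Differential Geom.}, 68(3):535--544, 2004.

\bibitem[Kas15a]{Kas15a}
D.~Kasprowski.
\newblock On the $K$-theory of groups with finite decomposition complexity.
\newblock {\em Proc. Lond. Math. Soc. (3)}, 110(3):565--592, 2015.

\bibitem[Kas15b]{Kas15b}
D.~Kasprowski.
\newblock On the $K$-theory of subgroups of virtually connected Lie groups.
\newblock {\em Algebr. Geom. Topol.}, 15(6):3467--3483, 2015.

\bibitem[Kas16]{Kas16}
D.~Kasprowski.
\newblock On the $K$-theory of linear groups.
\newblock {\em Ann. K-Theory}, 1:441--456, 2016.
\newblock arXiv:1502.02240.

\bibitem[Kas17]{Kas17}
D.~Kasprowski.
\newblock The asymptotic dimension of quotients by finite groups.
\newblock {\em Proc. Amer. Math. Soc.}, 145:2383--2389, 2017.
\newblock arXiv:1605.06453.

\bibitem[L\"uc05]{Lue05}
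W.~L\"uck.
\newblock Survey on classifying spaces for families of subgroups.
\newblock In {\em Infinite groups: geometric, combinatorial and dynamical
aspects}, volume 248 of {\em Progr. Math.}, pages 269--322. Birkh\"auser,
Basel, 2005.

\bibitem[MNN17]{MNN17}
A.~Mathew, N.~Naumann, and J.~Noel.
\newblock Nilpotence and descent in equivariant stable homotopy theory.
\newblock {\em Adv. Math.}, 305:994--1084, 2017.

\bibitem[Yu98]{Yu98}
G.~Yu.
\newblock The Novikov conjecture for groups with finite asymptotic dimension.
\newblock {\em Ann. of Math. (2)}, 147(2):325--355, 1998.

\end{thebibliography}

\end{document}
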